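\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}[Th]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\GCC}{\mathcal{GCC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\one}{\mathbf 1}

\title[Traffic Spaces of Free Type]{Traffic Spaces of Free Type: A Short Proof of the Universal Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ebron, Dahlqvist and Male showed that each tracial $^*$-probability space sits inside a traffic space in which free independence becomes traffic independence. We give a short proof of this theorem in full generality. The delicate point is the positivity of a functional that weights cacti by free cumulants. We observe that if the cumulants are replaced by moments, positivity follows from an explicit sum of squares. We then recover the original functional by conjugating with odd polynomials in one free semicircular variable. The proof uses neither free products of traffic spaces nor random matrices.
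\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the result}

\subsubsection{From free probability to traffics}

Free probability describes large random matrices through the normalized traces of their products, and free independence gives the joint limit of independent unitarily invariant families \cite{Voi}. When the families are only invariant under permutations of the basis, their separate traces no longer determine the joint limit. Male's theory of \emph{traffics} \cite{Male} therefore records one number for each connected graph whose edges are labeled by the matrices. It has its own notion of independence and its own positivity axiom.

A traffic space is in particular a tracial $^*$-probability space, that is, a unital complex $^*$-algebra with a positive unital trace. The main result of C\'ebron, Dahlqvist and Male \cite[Theorem 1.3]{CDM} goes in the opposite direction.

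\begin{Th}\label{Th:Main}
Every tracial $^*$-probability space $(\A,\Phi)$ admits a traffic space $(\B,\tau)$ with the following properties.
\begin{enumerate}
\item $\A$ is a unital $^*$-subalgebra of $\B$, and the trace of $\B$ restricts to $\Phi$.
\item Families of elements of $\A$ are freely independent in $(\A,\Phi)$ exactly when they are traffic independent in $(\B,\tau)$.
\end{enumerate}
\end{Th}

This note gives a short proof of Theorem~\ref{Th:Main}. We do not assume that $\Phi$ is faithful or that the variables are bounded, and the number of families in (2) is arbitrary.

\subsubsection{The positivity problem}

The space $\B$ is the one defined in \cite{CDM}. The number $\tau[T]$ is a sum over the quotients of the graph $T$ that are oriented cacti, each cycle being weighted by the free cumulant of its labels. This formula gives the limit of unitarily invariant matrices, so it is positive for variables that can be approximated by matrices. By \cite{JNVWY}, such approximations do not always exist.

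The general proof in \cite[Section 8.3]{CDM} treats four successively larger classes of graphs. The first three rely on the freeness of $\A$ from its transpose, on Menger's theorem and on two inductions. The fourth adjoins a Haar unitary traffic. It relies on the positivity of the free product of traffic spaces \cite[Sections 2 and 3]{CDM} and on the characterization of unitarily invariant traffics \cite[Sections 5 and 6]{CDM}. We know of no other proof. The structure of $\B$ was studied further by Au and Male \cite{AM}, and distributions supported on cacti appear in the analysis of first-order algorithms \cite{GJKP}.

\subsubsection{Moments in place of cumulants}

Let $\omega$ be defined like $\tau$, except that a cycle with labels $a_1,\dots,a_n$ has weight $\Phi(a_1\cdots a_n)$. Our proof of positivity consists of two observations.
\begin{enumerate}
\item When a cactus is cut into two connected halves, each cycle is either left whole or cut into two arcs. A cut cycle then has a weight of the form $\Phi(ab^*)$, which is a scalar product. This makes $\omega$ positive.
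\item If $s$ is a semicircular variable free from $\A$, then $\omega$ is $\tau$ evaluated on the variables $sas$. Hence $\tau$ is positive on the algebra they generate. This algebra contains $q(s)aq(s)$ for every odd polynomial $q$, and these variables converge in distribution to the original ones when $q$ approaches the sign function.
\end{enumerate}

Several ingredients are borrowed. The cumulants of the variables $sas$ were computed by Nica and Speicher \cite{NS96}. Passing from $s$ to its sign is the familiar polar decomposition; see \cite{Yang} for the von Neumann algebras generated by free Poisson variables. The count of overlaps in Lemma~\ref{Lem:Overlap} is of a standard kind in the theory of graph parameters, where the positivity axiom is called reflection positivity \cite{FLS}. Orthogonal decompositions indexed by trees, and conjugation of the labels by an auxiliary variable, both occur in other forms in \cite[Sections 3.3 and 8.3]{CDM}.

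We also prove the remaining assertions of the theorem, so that the only results quoted are the textbook facts of Section~\ref{Sec:Free}. The algebraic construction and the proof of Lemma~\ref{Lem:Moves} follow \cite[Sections 8.1 and 8.2]{CDM}, with an added argument for injectivity. The statement on independence is obtained in \cite[Section 5.3]{CDM} together with \cite[Proposition 2.14]{Male}; we verify it directly.

\medskip
\noindent{\bf Organization of the note:} The definitions are collected in Section~\ref{Sec:Def}. Section~\ref{Sec:Construction} builds $\B$ as an algebraic traffic space. Section~\ref{Sec:Positivity} contains the new argument for positivity. Section~\ref{Sec:Independence} compares the two independences and completes the proof.

\subsection{Definitions}\label{Sec:Def}

The notions below are those of \cite{Male,CDM}. We write $[n]=\{1,\dots,n\}$.

\subsubsection{Labeled graphs}

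A \emph{test graph} labeled in a set $X$ is a finite connected directed graph $T$, with loops and multiple edges allowed, whose edges carry labels in $X$. Its vertex set is $V(T)$. For $\pi$ in the set $\PP(V(T))$ of partitions of $V(T)$, the \emph{quotient} $T^\pi$ has the blocks of $\pi$ as vertices and keeps all the edges.

An \emph{$n$-graph monomial} is a test graph with an $n$-tuple of vertices, not necessarily distinct, called its \emph{outputs}. An \emph{$n$-graph polynomial} is a formal linear combination of these. For $n=2$ we simply say \emph{graph monomial}, and we call the two vertices the input and the output. To \emph{substitute} a graph monomial for an edge is to delete the edge and to glue the input to its source and the output to its target.

For $n$-graph monomials $g$ and $h$, the test graph $g|h$ is their disjoint union with the $i$-th outputs identified for each $i$. If $X$ has an involution $*$, then $g^\dagger$ is $g$ with every edge reversed and every label starred, the outputs being unchanged. The first operation is extended bilinearly and the second antilinearly.

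\subsubsection{Traffic spaces}

A \emph{$\GG$-algebra}, or algebra over the operad of graph operations, is a vector space $\B$ with an element $Z(g)\in\B$ for each graph monomial $g$ labeled in $\B$, subject to three rules:
\begin{itemize}
\item $Z(g)$ is linear in the label of each edge;
\item $Z(\cdot\overset{b}{\leftarrow}\cdot)=b$, the input being drawn on the right;
\item $Z(g)$ does not change when $h$ is substituted for an edge labeled $Z(h)$.
\end{itemize}
It is an algebra with product $ab=Z(\cdot\overset{a}{\leftarrow}\cdot\overset{b}{\leftarrow}\cdot)$ and unit $Z(\cdot)$. A \emph{$\GG^*$-algebra} has in addition an antilinear involution with $Z(g)^*=Z(g^*)$, where $g^*$ is $g^\dagger$ with input and output exchanged.

\begin{Def}
An \emph{algebraic traffic space} is a $\GG$-algebra $\B$ with a complex function $\tau$ on the test graphs labeled in $\B$, extended linearly, such that $\tau[\,\cdot\,]=1$, $\tau[T]$ is linear in each label, and $\tau[T]$ does not change when $h$ is substituted for an edge labeled $Z(h)$. Its \emph{trace} sends $b$ to the value of $\tau$ on a single loop labeled $b$.

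It is a \emph{traffic space} if $\B$ is a $\GG^*$-algebra and $\tau$ is \emph{positive}, meaning that $\tau[t|t^\dagger]\geq0$ for all $n\geq1$ and all $n$-graph polynomials $t$.
\end{Def}

\subsubsection{Traffic independence}

A function $\tau$ on test graphs and its \emph{injective version} $\tau^0$ determine each other, by induction on the number of vertices, through
\begin{equation}\label{Eq:Inj}
\tau[T]=\sum_{\pi\in\PP(V(T))}\tau^0[T^\pi].
\end{equation}

Let $(\B_j)_{j\in J}$ be $\GG$-subalgebras of an algebraic traffic space. Consider a test graph $T$ with at least one edge, in which each edge has a color $j\in J$ and a label in $\B_j$. Its \emph{colored components} are the maximal connected monochromatic subgraphs having an edge. A \emph{connector} is a vertex lying in several of them. The bipartite graph $\GCC(T)$ joins each colored component to the connectors it contains. The $\B_j$ are \emph{traffic independent} if, for all such $T$,
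\begin{equation}\label{Eq:Indep}
\tau^0[T]=\one\big(\GCC(T)\text{ is a tree}\big)\prod_{S}\tau^0[S],
\end{equation}
where $S$ runs over the colored components. Families of elements are traffic independent if the $\GG$-subalgebras they generate are.

\subsubsection{Free cumulants}\label{Sec:Free}

Let $\Phi$ be a unital trace on a unital algebra $\A$. The free cumulants are the multilinear forms $\kappa$ defined by
\[
\Phi(a_1\cdots a_n)=\sum_{\sigma\in\NC(n)}\kappa_\sigma(a_1,\dots,a_n).
\]
Here $\NC(n)$ is the set of non-crossing partitions of $[n]$, and $\kappa_\sigma$ is the product of the cumulants of the blocks of $\sigma$. We write $\Phi_\sigma$ for the analogous product of moments. Since $\Phi$ is a trace, cumulants are invariant under cyclic shifts of their arguments. We use the following facts from \cite{NS}.

\begin{enumerate}
\item[(F1)] A cumulant of order at least two vanishes if one of its arguments is $1$ (Proposition 11.15).
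\item[(F2)] For $k\geq0$ (a case of Theorem 11.12),
\begin{multline*}
\kappa(ab,c_1,\dots,c_k)=\kappa(a,b,c_1,\dots,c_k)\\
+\sum_{l=0}^k\kappa(b,c_1,\dots,c_l)\,\kappa(a,c_{l+1},\dots,c_k).
\end{multline*}
\item[(F3)] Unital subalgebras are free if and only if their mixed cumulants vanish (Theorem 11.16).
\item[(F4)] If $y$ is free from $\{a_1,\dots,a_n\}$, then (Theorem 14.4)
\[
\Phi(ya_1\cdots ya_n)=\sum_{\sigma\in\NC(n)}\kappa_\sigma(y,\dots,y)\,\Phi_{K(\sigma)}(a_1,\dots,a_n).
\]
The Kreweras complement $K$ is a bijection of $\NC(n)$ which sends the partition into singletons to the partition with one block.
\item[(F5)] Two tracial $^*$-probability spaces embed, as free subalgebras, in a tracial $^*$-probability space called their free product (Lecture 6).
\end{enumerate}

\section{Construction of the space}\label{Sec:Construction}

\subsection{Generalities on cacti}

Paths and cycles are always simple, and they ignore the orientation of the edges unless they are called \emph{directed}. Loops and pairs of edges with the same two ends count as cycles. An \emph{oriented cactus} is a connected graph in which every edge lies on exactly one cycle and every cycle is directed. A single vertex is an oriented cactus. To \emph{attach} a graph to another is to glue them at one vertex.

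\begin{Lem}\label{Lem:Cactus}
Let $T$ be an oriented cactus.
\begin{enumerate}
\item If $U\subset T$ is a vertex or a connected union of cycles, then $T$ is obtained from $U$ by successively attaching directed cycles.
\item The bipartite graph $\Gamma(T)$, which joins each cycle of $T$ to each of its vertices, is a tree.
\item A path of $T$ with both ends on a cycle $C$ is an arc of $C$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $U\neq T$, choose an edge outside $U$ with an end in $U$. Its cycle has no edge in $U$. If this cycle met $U$ in several vertices, then an arc between two consecutive ones, closed by a path of $U$, would be a second cycle through the edges of that arc. So it meets $U$ in one vertex, and (1) follows by iteration. Taking for $U$ a vertex gives (2), and taking $U=C$ gives (3).
\end{proof}

\subsection{The cactus formula}

In the rest of this section, $\A$ is any unital algebra and $\Phi$ any unital trace. If $C$ is a directed cycle which reads $\cdot\overset{a_1}{\leftarrow}\cdots\overset{a_n}{\leftarrow}\cdot$, we put $\kappa(C)=\kappa(a_1,\dots,a_n)$ and $\Phi(C)=\Phi(a_1\cdots a_n)$. Following \cite{CDM}, we define $\tau$ on test graphs labeled in $\A$ by \eqref{Eq:Inj} and
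\begin{equation}\label{Eq:Cactus}
\tau^0[T]=\one(T\text{ is an oriented cactus})\prod_{C\text{ cycle of }T}\kappa(C).
\end{equation}
If $T$ is obtained by attaching $T_1$ to $T_2$, each cycle of $T$ lies in $T_1$ or in $T_2$. Hence
\begin{equation}\label{Eq:Mult}
\tau^0[T]=\tau^0[T_1]\,\tau^0[T_2].
\end{equation}

We consider three \emph{moves} on an edge $e$ of a graph labeled in $\A$.
\begin{enumerate}
\item[(M1)] If $e$ has label $\sum_i\lambda_ia_i$, replace the graph by the corresponding linear combination of the graphs in which $e$ has label $a_i$.
\item[(M2)] If $e$ has label $1$, identify its ends and delete it.
\item[(M3)] If $e$ has label $ab$, replace it by $\cdot\overset{a}{\leftarrow}\cdot\overset{b}{\leftarrow}\cdot$.
\end{enumerate}

\begin{Lem}\label{Lem:Moves}
The moves do not change the value of $\tau$.
\end{Lem}

\begin{proof}
For (M1) this is the multilinearity of $\kappa$. For (M2), by (F1) only the quotients in which $e$ is a loop contribute to \eqref{Eq:Inj}. This loop can be deleted, by \eqref{Eq:Mult} and $\kappa(1)=1$.

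For (M3), let $T'$ be the new graph and $x$ its new vertex. For $v\in V(T)$, let $T'_v$ be $T'$ with $x$ and $v$ identified. A partition of $V(T')$ is a partition of $V(T)$ to which $x$ is added, either as a singleton or inside a block. It is therefore enough to prove
\begin{equation}\label{Eq:Subdiv}
\tau^0[T]=\tau^0[T']+\sum_{v\in V(T)}\tau^0[T'_v]
\end{equation}
and to apply this identity to every quotient of $T$.

Clearly $T'$ is an oriented cactus if and only if $T$ is. Suppose that $T'_v$ is an oriented cactus. If the two new edges were on the same cycle, they would be its two edges at $v$. By Lemma~\ref{Lem:Cactus}(3), deleting them would separate $v$ from both ends of $e$, although $T$ is connected. So they lie on two cycles, which meet only at $v$, and $T'_v$ is obtained from these two by attaching cycles. Separating $x$ from $v$ merges the two into one directed cycle. Hence $T$ is an oriented cactus, and $v$ lies on the cycle $C$ of $e$.

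Thus all terms of \eqref{Eq:Subdiv} vanish unless $T$ is an oriented cactus. In that case let $ab,c_1,\dots,c_k$ be the labels of $C$. In $T'$ this cycle reads $(a,b,c_1,\dots,c_k)$. As $v$ runs over the $k+1$ vertices of $C$, the graph $T'_v$ is the oriented cactus in which $C$ is replaced by the two cycles $(b,c_1,\dots,c_l)$ and $(a,c_{l+1},\dots,c_k)$, for $l=0,\dots,k$. The other cycles are unchanged, so \eqref{Eq:Subdiv} follows from (F2).
\end{proof}

\subsection{The algebraic traffic space}

Let $\mathcal F$ be the vector space of formal linear combinations of graph monomials labeled in $\A$. For a graph $T$ labeled in $\mathcal F$, with or without outputs, let $\widehat T$ be the result of expanding multilinearly and substituting each label for its edge. Then $Z(g)=\widehat g$ and $\tau[T]=\tau[\widehat T]$ make $\mathcal F$ an algebraic traffic space, because substitution is associative.

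Let $\mathcal I\subset\mathcal F$ be spanned by the differences $g-g'$, where $g'$ comes from the monomial $g$ by a move. We set $\GG(\A)=\mathcal F/\mathcal I$, and we let $\iota(a)$ be the class of $\cdot\overset{a}{\leftarrow}\cdot$.

\begin{Prop}\label{Prop:Alg}
The pair $(\GG(\A),\tau)$ is an algebraic traffic space. The map $\iota$ is an injective unital homomorphism, and $\iota(a)$ has trace $\Phi(a)$. If $\A$ is a $^*$-algebra, then $\GG(\A)$ is a $\GG^*$-algebra and $\iota$ preserves adjoints.
\end{Prop}

\begin{proof}
A move made inside a label of a graph is a move on the expanded graph. Hence $Z$ passes to the quotient, and so does $\tau$ by Lemma~\ref{Lem:Moves}. The three moves make $\iota$ linear, unital and multiplicative. The trace of $\iota(a)$ is $\kappa(a)=\Phi(a)$. If $\A$ is a $^*$-algebra, the antilinear extension of $g\mapsto g^*$ makes $\mathcal F$ a $\GG^*$-algebra. It takes moves to moves, so it passes to the quotient, and $\iota(a)^*=\iota(a^*)$.

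Since $\Phi$ may be degenerate, injectivity needs an argument. We use the classical trivial extension $\A^\sharp=\A\oplus\A'$, where $\A'$ is the algebraic dual of $\A$. Its product extends that of $\A$ by $(afb)(x)=f(bxa)$ and $ff'=0$, for $a,b,x\in\A$ and $f,f'\in\A'$. The form $\Phi^\sharp(a+f)=\Phi(a)+f(1)$ is a unital trace, since $\Phi^\sharp(af)=f(a)=\Phi^\sharp(fa)$. So the first paragraph gives a trace-preserving homomorphism $\iota^\sharp:\A^\sharp\to\GG(\A^\sharp)$. If $\iota(a)=0$, then $\iota^\sharp(a)=0$, because moves over $\A$ are moves over $\A^\sharp$. Hence $\iota^\sharp(af)=0$, and taking the trace gives $f(a)=0$ for every $f\in\A'$. Thus $a=0$.
\end{proof}

From now on we identify $\A$ with $\iota(\A)$.

\section{Positivity}\label{Sec:Positivity}

Let $(\A,\Phi)$ be a tracial $^*$-probability space. This section proves the following.

\begin{Prop}\label{Prop:Pos}
The function $\tau$ is positive on $\GG(\A)$.
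\end{Prop}

\subsection{Cacti weighted by moments}

We define $\omega$ on test graphs labeled in $\A$ by its injective version
\[
\omega^0[T]=\one(T\text{ is an oriented cactus})\prod_{C\text{ cycle of }T}\Phi(C).
\]

\begin{Prop}\label{Prop:Omega}
The function $\omega$ is positive.
\end{Prop}

We first pass from $\omega$ to $\omega^0$. Let $g$ be an $n$-graph monomial with outputs $v_1,\dots,v_n$. For $m\geq1$ and $f:[n]\to[m]$, define the $m$-graph polynomial
\[
R_{m,f}(g)=\sum_{\rho\in\PP(V(g))}\ \sum_{(B_1,\dots,B_m)}\big(g^\rho\text{ with outputs }B_1,\dots,B_m\big).
\]
The inner sum is over the $m$-tuples of distinct blocks of $\rho$ such that $v_i\in B_{f(i)}$ for all $i$. It is empty when $m>|V(g)|$. We extend $R_{m,f}$ linearly.

\begin{Lem}\label{Lem:Overlap}
For every $n$-graph polynomial $t$,
\[
\omega[t|t^\dagger]=\sum_{m\geq1}\frac1{m!}\sum_{f:[n]\to[m]}\omega^0\big[R_{m,f}(t)\,\big|\,R_{m,f}(t)^\dagger\big].
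\]
\end{Lem}

\begin{proof}
Let $g,h$ be $n$-graph monomials. A partition $\pi$ of $V(g|h^\dagger)$ is the same as a partition of $V(g)\sqcup V(h)$ in which the two $i$-th outputs share a block, for each $i$. Suppose that $m$ blocks meet both $V(g)$ and $V(h)$, and number them in one of the $m!$ possible ways. Let $f(i)$ be the number of the block containing the $i$-th outputs. The restrictions of the numbered partition to $V(g)$ and $V(h)$ index a term $g'$ of $R_{m,f}(g)$ and a term $h'$ of $R_{m,f}(h)$, and $(g|h^\dagger)^\pi=g'|(h')^\dagger$. Conversely, each choice of $f$ and of two such terms comes from exactly one numbered partition, obtained by merging the blocks with equal numbers. The lemma follows from \eqref{Eq:Inj} and sesquilinearity.
\end{proof}

We now describe the two halves of a cactus. Let $\theta$ be a tree with vertex set $[m]$ and with oriented edges. An $m$-graph monomial $g$ has \emph{shape} $\theta$ if it can be built as follows:
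\begin{enumerate}
\item take the vertices $1,\dots,m$ of $\theta$ as outputs;
\item subdivide each edge $e$ of $\theta$ into a directed path $P_e$ of length at least one, with the same direction;
\item successively attach any number of directed cycles.
\end{enumerate}
The edges of the $P_e$ are exactly the edges of $g$ that lie on no cycle. So $g$ has at most one shape, and it determines the paths $P_e$.

\begin{Lem}\label{Lem:Halves}
Let $g$ and $h$ be $m$-graph monomials, each with pairwise distinct outputs. Then $g|h^\dagger$ is an oriented cactus if and only if $g$ and $h$ have a common shape $\theta$. In that case its cycles are those of $g$, those of $h^\dagger$, and, for each edge $e$ of $\theta$, the union of the path $P_e$ of $g$ with the reversed path $P_e$ of $h$.
\end{Lem}

\begin{proof}
If $g$ and $h$ have shape $\theta$, then $g|h^\dagger$ is built from a vertex by successively attaching the listed cycles, because $\theta$ is a tree.

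Conversely, let $T=g|h^\dagger$ be an oriented cactus. Its two \emph{sides} $g$ and $h^\dagger$ are connected and edge-disjoint, and their common vertices are the outputs. Call a cycle \emph{mixed} if it has edges on both sides.

A mixed cycle $C$ changes side at two vertices at least, and these are outputs. Let $i\neq j$ be any two outputs on $C$. They are joined by a path in $g$ and by a path in $h^\dagger$. By Lemma~\ref{Lem:Cactus}(3), these are the two arcs of $C$ between $i$ and $j$, so $\{i,j\}$ is the set of vertices where $C$ changes side. Hence $C$ contains exactly two outputs and has one arc on each side.

The vertices of $g$, together with the cycles having an edge in $g$, span a subtree of $\Gamma(T)$, since $g$ is connected. The same holds for $h^\dagger$. The intersection of these two subtrees is a subtree, and its nodes are the outputs and the mixed cycles. So the mixed cycles are the edges of a tree $\theta$ on the outputs. We orient each edge like the arc lying in $g$. Two mixed cycles cannot share a vertex other than an output, as that would close a cycle in $\Gamma(T)$. Hence their arcs in $g$ form a subdivision of $\theta$, and their arcs in $h^\dagger$ form a subdivision of $\theta$ reversed. By Lemma~\ref{Lem:Cactus}(1), the rest of $T$ is obtained by successively attaching directed cycles, each of which lies on one side. Thus $g$ and $h$ have shape $\theta$.
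\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Omega}]
The Hermitian form $\langle a,b\rangle=\Phi(ab^*)$ on $\A$ is non-negative. So is its tensor power on $\A^{\otimes E(\theta)}$, where $E(\theta)$ is the edge set of $\theta$ and the empty tensor product is $\mathbb C$. If $g$ has shape $\theta$, let $a_e(g)$ be the product of the labels of $P_e$, read from its target to its source, and put
\[
\xi_\theta(g)=\Big(\prod_{C\text{ cycle of }g}\Phi(C)\Big)\bigotimes_{e\in E(\theta)}a_e(g).
\]
Otherwise put $\xi_\theta(g)=0$, and extend $\xi_\theta$ linearly.

In Lemma~\ref{Lem:Halves}, the cycle indexed by $e$ has weight $\Phi(a_e(g)a_e(h)^*)$. The weights of the cycles of $h^\dagger$ are conjugate to those of $h$, since $\Phi(a^*)=\overline{\Phi(a)}$. Therefore
\[
\omega^0[g|h^\dagger]=\sum_\theta\big\langle\xi_\theta(g),\xi_\theta(h)\big\rangle
\]
whenever $g$ and $h$ have pairwise distinct outputs. All terms of $R_{m,f}(t)$ have this property, so Lemma~\ref{Lem:Overlap} gives the finite sum of squares
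\[
\omega[t|t^\dagger]=\sum_{m\geq1}\frac1{m!}\sum_{f:[n]\to[m]}\ \sum_\theta\big\|\xi_\theta\big(R_{m,f}(t)\big)\big\|^2\geq0.\qedhere
\]
\end{proof}

\begin{Rk}
This argument cannot be applied to $\tau$ itself. If $b=b^*$, $b^2=1$ and $\Phi(b)=0$, then $g=(\cdot\overset{b}{\leftarrow}\cdot\overset{b}{\leftarrow}\cdot)$ satisfies $\tau^0[g|g^\dagger]=\kappa(b,b,b,b)=-1$.
\end{Rk}

\subsection{From moments to cumulants}

By (F5), we may enlarge $(\A,\Phi)$ by a self-adjoint variable $s$, free from $\A$, whose moments are those of the semicircle law on $[-2,2]$. We keep the letters $\Phi$, $\kappa$ and $\tau$ for the larger algebra. Let $q$ be a real polynomial in $s$. For a graph $T$ labeled in $\A$, let $qTq$ be the graph in which each label $a$ is replaced by $qaq$; we extend this notation linearly. By traciality and (F4), for $a_1,\dots,a_r\in\A$,
\begin{equation}\label{Eq:Conj}
\Phi\big((qa_1q)\cdots(qa_rq)\big)=\sum_{\sigma\in\NC(r)}\kappa_\sigma(q^2,\dots,q^2)\,\Phi_{K(\sigma)}(a_1,\dots,a_r).
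\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Pos}]
\emph{Step 1: the case $q=s$.} The moment $\Phi(s^{2r})$ is the Catalan number $|\NC(r)|$, so all cumulants of $s^2$ equal $1$. The right-hand side of \eqref{Eq:Conj} is then $\sum_{\sigma}\Phi_\sigma(a_1,\dots,a_r)$. By the definition of cumulants, this gives the formula of \cite{NS96},
\[
\kappa(sa_1s,\dots,sa_rs)=\Phi(a_1\cdots a_r).
\]
Hence $\tau[sTs]=\omega[T]$ for every test graph $T$ labeled in $\A$.

\smallskip
\emph{Step 2: approximating the sign.} By the Weierstrass theorem, choose real polynomials $p_k$ with $|p_k(y)-(y+1/k)^{-1/2}|\leq1/k$ on $[0,4]$. The functions $x\,p_k(x^2)$ are bounded by $3$ on $[-2,2]$ and converge pointwise to the sign of $x$. Put $q_k=s\,p_k(s^2)$. By dominated convergence, each moment of $q_k^2$ tends to $1$, so the cumulants of $q_k^2$ tend to those of the unit. By (F1), only the partition into singletons survives in \eqref{Eq:Conj}, and
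\[
\Phi\big((q_ka_1q_k)\cdots(q_ka_rq_k)\big)\longrightarrow\Phi(a_1\cdots a_r).
\]
For a fixed graph, $\tau[T]$ is a polynomial in finitely many joint moments of the labels. Hence $\tau[q_kTq_k]\to\tau[T]$.

\smallskip
\emph{Step 3: conclusion.} Let $t$ be an $n$-graph polynomial labeled in $\A$. Each label
\[
q_kaq_k=p_k(s^2)\,(sas)\,p_k(s^2)
\]
is a linear combination of products of $sas$ and $s1s$. So the moves (M1) and (M3) turn $q_ktq_k$ into $su_ks$, for some $n$-graph polynomial $u_k$ labeled in $\A$. Since $q_k$ and $s$ are self-adjoint, the mirror moves turn $q_kt^\dagger q_k$ into $su_k^\dagger s$. Using in turn Step 2, Lemma~\ref{Lem:Moves}, Step 1 and Proposition~\ref{Prop:Omega}, we obtain
\[
\tau[t|t^\dagger]=\lim_k\tau\big[q_k(t|t^\dagger)q_k\big]=\lim_k\tau\big[s(u_k|u_k^\dagger)s\big]=\lim_k\omega[u_k|u_k^\dagger]\geq0.
\]
Finally, if $t$ is labeled in $\GG(\A)$, lift its labels to $\mathcal F$. Expansion commutes with gluing and with $\dagger$, so $\tau[t|t^\dagger]=\tau\big[\,\widehat t\,\big|\,(\widehat t\,)^\dagger\big]\geq0$.
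\end{proof}

\section{Relation with freeness, conclusion}\label{Sec:Independence}

\begin{Prop}\label{Prop:Indep}
Unital subalgebras $\A_j$, $j\in J$, of $\A$ are free if and only if the $\GG$-subalgebras $\B_j$ that they generate in $\GG(\A)$ are traffic independent.
\end{Prop}

\begin{proof}
Suppose that the $\B_j$ are traffic independent. A mixed cumulant of the $\A_j$ equals $\tau^0[C]$ for a directed cycle $C$ with at least two colors. Then $\GCC(C)$ is a cycle, so $\tau^0[C]=0$. By (F3), the $\A_j$ are free.

Suppose now that the $\A_j$ are free. By multilinearity, it suffices to prove \eqref{Eq:Indep} when each edge of $T$ of color $j$ carries a graph monomial labeled in $\A_j$. The edges of $\widehat T$ inherit the colors of $T$.

\smallskip
\emph{Step 1: expanding the labels.} A partition of $V(\widehat T)$ pulls back to a partition of $V(T)$ along the natural map $V(T)\to V(\widehat T)$. Call it \emph{separating} if its pull-back consists of singletons. Then
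\begin{equation}\label{Eq:Sep}
\tau^0[T]=\sum_{\pi\text{ separating}}\tau^0[\widehat T^\pi].
\end{equation}
Indeed, the right-hand side written for a quotient $T^\rho$ is the sum of $\tau^0[\widehat T^\pi]$ over the $\pi$ with pull-back $\rho$. Summing over $\rho$ gives $\tau[\widehat T]=\tau[T]$, which is the relation \eqref{Eq:Inj} characterizing $\tau^0$.

\smallskip
\emph{Step 2: the partitions that contribute.} Let $\pi$ give a nonzero term in \eqref{Eq:Sep}, and put $G=\widehat T^\pi$. We regard $V(T)$ as a subset of $V(G)$. For a colored component $S$ of $T$, the image $G_S$ of $\widehat S$ in $G$ is connected, and it equals $\widehat S^{\pi_S}$ for a separating partition $\pi_S$ of $V(\widehat S)$. By (F3), every cycle of $G$ is monochromatic. This has the following consequence.

\begin{itemize}
\item[($\ast$)] A walk in $G$ made of one or more monochromatic paths of positive length, consecutive paths having different colors, is not closed.
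\end{itemize}
Indeed, such a walk never uses an edge twice in a row, so a shortest closed subwalk of positive length would be a cycle. This cycle could not lie within one of the paths, so it would have two colors.

Distinct colored components that share a vertex have different colors. Suppose that $v_1,S_1,\dots,v_k,S_k,v_{k+1}=v_1$ is a cycle of $\GCC(T)$. Joining $v_i$ to $v_{i+1}$ by a path in $G_{S_i}$ contradicts ($\ast$). As $\GCC(T)$ is connected, it is a tree.

Next, let $x$ be a common vertex of $G_S$ and $G_{S'}$, with $S\neq S'$. Let $S=S_0,v_1,S_1,\dots,v_k,S_k=S'$ be the path between them in $\GCC(T)$. Put $v_0=v_{k+1}=x$, and join $v_i$ to $v_{i+1}$ by a path in $G_{S_i}$ for $0\leq i\leq k$. Only the first and last of these paths can have length zero. By ($\ast$), nothing may remain once the paths of length zero are discarded. So $k=1$ and $x=v_1$. In other words, $G$ consists of the graphs $\widehat S^{\pi_S}$ glued at the connectors of $T$, with no further identification. In particular, the $\pi_S$ determine $\pi$.

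\smallskip
\emph{Step 3: factorization.} If $\GCC(T)$ is not a tree, Step 2 gives $\tau^0[T]=0$. If it is a tree, any choice of separating partitions $\pi_S$ of the $V(\widehat S)$ yields, by gluing at the connectors, a separating partition $\pi$ which induces them. By \eqref{Eq:Mult}, $\tau^0[\widehat T^\pi]=\prod_S\tau^0[\widehat S^{\pi_S}]$. By Step 2, no other partition contributes. Applying \eqref{Eq:Sep} to $T$ and to each $S$, we get $\tau^0[T]=\prod_S\tau^0[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Take $\B=\GG(\A)$. By Propositions~\ref{Prop:Alg} and~\ref{Prop:Pos}, it is a traffic space satisfying (1). A family generates the same $\GG$-subalgebra as the unital algebra it generates, so (2) is Proposition~\ref{Prop:Indep}. The version of (2) for $^*$-freeness follows by adding the adjoints to each family.
\end{proof}

\end{document}
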